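\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Good elliptic operators on snowflakes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Perstneva's theorem that the Hausdorff measure on a Koch-type snowflake is the elliptic measure of an operator $-\dv a\nabla$ with a scalar coefficient $a\approx 1$. Starting from the matrix-valued coefficient given by a quasiconformal map, we make it scalar on one Whitney square at a time, at almost no cost to the elliptic measure. A Doob transform removes the remaining error. The coefficient is smooth inside the domain, and the proof covers all dimensions in $(1,2)$, including that of the classical Koch curve.
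\end{abstract}

\tableofcontents

\section{Introduction}

Harmonic measure is sensitive to the geometry of the boundary. Its absolute continuity with respect to surface measure forces rectifiability \cite{AHM3TV}, and in a simply connected planar domain it has dimension one, however large the boundary is \cite{Ma}. In particular, on a snowflake of dimension $d>1$ it is singular with respect to the Hausdorff measure $\Hd^d$.

General operators $-\dv A\nabla$ behave differently. Pulling back the Laplacian by a quasiconformal map which straightens the snowflake, one gets a uniformly elliptic matrix $A$ whose elliptic measure is absolutely continuous with respect to $\Hd^d$. See the introductions of \cite{DM} and \cite{P}, and the earlier examples of Sweezy \cite{S}. The difficulty is to do the same with an operator
\begin{equation}\label{op}
L=-\dv a\nabla,\qquad a \mbox{ scalar and continuous},\quad C^{-1}\le a\le C.
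\end{equation}
David and Mayboroda \cite{DM} found such a ``good'' operator for the four-corner Cantor set and asked about snowflakes. Perstneva \cite{P} answered their question for Koch-type snowflakes with $1<d<\ln 4/\ln 3$. Both papers draw the level lines of the future Green function together with their orthogonal trajectories, and recover $a$ from the picture. For the snowflake this takes a family of approximating curves with matched lengths, three types of tiles, and a smoothing which respects lengths and symmetries. We know of no other proof. The one below needs none of these constructions.

Let us define the snowflakes; they are those of \cite{P}, translated by $1/2$. Identify $\R^2$ with $\Cm$, fix $0<\alpha<\pi/2$, and put
$$l=\frac1{2(1+\cos\alpha)}\in\Big(\frac14,\frac12\Big),\qquad d=\frac{\ln 4}{\ln(1/l)}\in(1,2),\qquad p=l(1+e^{i\alpha}),$$
$$F_1(z)=lz,\quad F_2(z)=l+le^{i\alpha}z,\quad F_3(z)=p+le^{-i\alpha}z,\quad F_4(z)=1-l+lz.$$
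The Koch arc $S_0$ is the image of the unique continuous map $\gamma:[0,1]\to\Cm$ such that
$$\gamma\Big(\frac{k-1+t}{4}\Big)=F_k(\gamma(t)),\qquad 0\le t\le 1,\quad k=1,2,3,4.$$
We extend $\gamma$ to $\R$ in one of two ways, and attach to each a function $m$:
\begin{align*}
S^1_\alpha:&\quad \gamma(4t)=\gamma(t)/l,\quad \gamma(-t)=-\overline{\gamma(t)}, && m(r)=r^d;\\
S^2_\alpha:&\quad \gamma(t+1)=\gamma(t)+1, && m(r)=\min(r,r^d).
\end{align*}
In both cases $S=\gamma(\R)$ is the snowflake, $\Omega$ is the domain above it, $\delta(z)=\dist(z,S)$ and $\mu=\Hd^d|_S$. The constants hidden in the symbol $\approx$ depend only on $\alpha$.

Let $\omega_L^z$ be the elliptic measure of $L$ in $\Omega$ with pole $z$. The elliptic measure with pole at infinity is its limit as $z\to\infty$. As the mass escapes to infinity, the limit has to be renormalised, and it is then determined up to a constant factor. We fix the factor on $S_0$:
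\begin{equation}\label{infty}
\omega_L^\infty(E)=\mu(S_0)\lim_{\Omega\ni z\to\infty}\frac{\omega^z_L(E)}{\omega_L^z(S_0)},\qquad E\subset S\mbox{ bounded and Borel}.
\end{equation}

\begin{thm}\label{main}
Let $0<\alpha<\pi/2$ and let $S$ be $S^1_\alpha$ or $S^2_\alpha$. There is an operator $L=-\dv a\nabla$ with a scalar coefficient such that
\begin{enumerate}
\item $a\in C^\infty(\Omega)$,
\item $a\approx 1$ on $\Omega$,
\item the limit \eqref{infty} exists and $\omega_L^\infty=\mu$; moreover, for every $z\in\Omega$ we have $\omega_L^z\ll\mu$ and
\begin{equation}\label{kernel}
\frac{d\omega_L^z}{d\mu}(\xi)\approx\frac{m(\delta(z))}{m(|z-\xi|)^2}\qquad\mbox{for $\mu$-almost every }\xi\in S.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Theorem 1 of \cite{P} concerns $\alpha<\pi/3$ and a continuous $a$. Its assertion on finite poles is written as $C^{-1}\mu\le\omega_L^z\le C\mu$ for $\delta(z)\ge1$. The lower bound there has to be read locally, whatever the operator, since $\omega^z_L$ is a probability measure and $\mu(S)=\infty$. Estimate \eqref{kernel} is the sharp form of this assertion. For $\delta(z)\ge1$ and $r\ge 1$ it gives
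$$\omega_L^z\le C\mu\quad\mbox{on all of }S,\qquad \omega_L^z\ge C^{-1}m(r)^{-2}\mu\quad\mbox{on }\{\xi\in S:|\xi-z|\le r\}.$$
\end{rem}

\begin{rem}
The smoothness of $a$ is an interior property. Uniform continuity is impossible, by the dimension bounds of Guill\'en-Mola \cite{G}.
\end{rem}

Here is the idea. Thin stripes of scalar conductivity imitate a matrix. If we insert them in a single square inside the domain, then by compactness all positive solutions change on that square by a factor uniformly close to $1$. The maximum principle spreads this estimate to the whole domain. We can therefore treat the Whitney squares one after another, with summable errors and with no need for a rate of convergence. This produces a scalar coefficient whose elliptic measure is comparable to the one we want. Multiplying the coefficient by the square of a suitable solution turns comparability into equality.

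The ingredients have a history. The approximation of symmetric matrices by scalar coefficients is due to Marino and Spagnolo \cite{MS}. We prove the little we need (Lemma \ref{stripes}) by the classical computation for laminates, with oscillating test functions as in \cite{MT}. Greenleaf, Kurylev, Lassas and Uhlmann \cite{GKLU} used a change of variables followed by such an approximation for cloaking, and the convergence of the corresponding boundary data is studied in \cite{FKR}. The closest work on elliptic measure is that of David, Gloria, Mayboroda and Qi \cite{DGMQ}, who use quantitative homogenization to control operators oscillating rapidly on Whitney cubes. Lemma \ref{doob} is Doob's $h$-transform \cite{Do}. What we add is the square-by-square argument, which compares elliptic measures for all poles at once (Theorem \ref{scalar}), and the observation that these tools suffice for the snowflake.

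In Section 2 we pass from matrices to scalars, and in Section 3 from comparability to equality. The snowflake only enters in Section 4, where we write out the standard quasiconformal construction. Section 5 finishes the proof, and Section 6 lists some variants.

\section{Building a scalar coefficient from a matrix-valued one}

Let $D$ be a bounded Jordan domain. A \emph{coefficient} is a measurable field $A$ of symmetric matrices on $D$ which is \emph{$K$-elliptic} for some $K\ge1$, meaning that its eigenvalues lie in $[1/K,K]$. We identify a scalar $a$ with the matrix $aI$. An \emph{$A$-solution} is a continuous weak solution $u\in W^{1,2}_{loc}$ of $\dv A\nabla u=0$. We use the maximum principle and two other standard facts, see \cite[Chapter 8]{GT} and \cite{LSW}.
\begin{itemize}
\item[(a)] For $\varphi\in C(\partial D)$ there is a unique $A$-solution $H_A\varphi\in C(\overline D)$ equal to $\varphi$ on $\partial D$. If $\varphi\in C^\infty(\R^2)$, then $H_A\varphi-\varphi\in W^{1,2}_0(D)$. The elliptic measure is the probability measure defined by $H_A\varphi(z)=\int\varphi\,d\omega_A^z$, and this formula gives an $A$-solution for every bounded Borel $\varphi$.
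\item[(b)] Positive solutions satisfy the interior Harnack, H\"older and Caccioppoli estimates, with constants which depend on $A$ only through $K$. So a sequence of positive solutions for $K$-elliptic coefficients, bounded at one point, is bounded in $W^{1,2}_{loc}(D)$ and has a locally uniformly convergent subsequence.
\end{itemize}
We write
$$A\sim_\eps B\qquad\mbox{if}\qquad e^{-\eps}\omega_A^z\le\omega_B^z\le e^{\eps}\omega_A^z\quad\mbox{for all }z\in D.$$
Equivalently, $e^{-\eps}H_A\varphi\le H_B\varphi\le e^\eps H_A\varphi$ for all positive $\varphi\in C^\infty(\R^2)$.

Fix $K\ge1$ and put $\Lambda=2K^3$. Call a scalar function $b$ on an open square $R$ \emph{admissible} if $b-1\in C_c^\infty(R)$ and $1/\Lambda\le b\le\Lambda$. We first imitate a constant matrix.

\begin{lm}\label{stripes}
Let $R$ be an open square, $M$ a constant $K$-elliptic symmetric matrix, and $\eta>0$. There is an admissible $b$ on $R$ such that every $b$-solution $u\in W^{1,2}(R)$ satisfies
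$$\Big|\int_R(b-M)\nabla u\Big|\le\eta\,\|\nabla u\|_{L^2(R)}.$$
\end{lm}

\begin{proof}
Choose orthonormal coordinates in which $M=\diag(\lambda_1,\lambda_2)$ with $\lambda_1\le\lambda_2$, and let
$$\beta(t)=\lambda_2+\sqrt{\lambda_2^2-\lambda_1^2}\,\cos t.$$
Then $1/\Lambda\le\lambda_1^2/(2\lambda_2)\le\beta\le2\lambda_2\le\Lambda$. Over a period, $\beta$ has mean $\lambda_2$ and $1/\beta$ has mean $1/\lambda_1$. Hence the functions
$$\phi_1(x)=\int_0^{x_1}\Big(1-\frac{\lambda_1}{\beta(Nt)}\Big)dt,\qquad \phi_2(x)=\int_0^{x_1}\big(\beta(Nt)-\lambda_2\big)\,dt$$
are bounded by $C_K/N$. Take $\chi,\widetilde\chi\in C_c^\infty(R)$ with values in $[0,1]$ and $\widetilde\chi=1$ on $\supp\chi$. The function $b=1-\widetilde\chi+\widetilde\chi\,\beta(Nx_1)$ is admissible.

If $u$ is a $b$-solution, the fields $X_1=b\nabla u$ and $X_2=(\partial_2u,-\partial_1u)$ are divergence free. On $\supp\chi$ we have $(b-\lambda_k)\partial_ku=X_k\cdot\nabla\phi_k$ for $k=1,2$. Testing $X_k$ against $\chi\phi_k$, we get
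$$\int_R\chi\,(b-\lambda_k)\partial_ku=-\int_R\phi_k\,X_k\cdot\nabla\chi.$$
Therefore
$$\Big|\int_R(b-M)\nabla u\Big|\le C_K\Big(\|1-\chi\|_{L^2(R)}+\frac1N\|\nabla\chi\|_{L^2(R)}\Big)\|\nabla u\|_{L^2(R)}.$$
Choose first $\chi$ close to $1$ in $L^2(R)$, and then $N$ large.
\end{proof}

The next lemma is the main step.

\begin{lm}\label{square}
Let $Q$ be an open square with $\overline Q\subset D$, and let $B$ be a $\Lambda$-elliptic coefficient on $D$ which is $K$-elliptic on $Q$. For every $\eps>0$ there is a coefficient $B'\sim_\eps B$ which equals $B$ outside $Q$ and is an admissible scalar on $Q$.
\end{lm}

\begin{proof}
Cut $Q$ into $j^2$ equal squares $R$. Let $M_j$ be equal on each $R$ to the average of $B$ over $R$. It is $K$-elliptic, and $M_j\to B$ in $L^2(Q)$. Let $B_j=B$ outside $Q$, and on each $R$ let $B_j$ be given by Lemma \ref{stripes} with $M=M_j$ and $\eta=j^{-3}$ (on the edges inside $Q$, put $B_j=1$). Then $B_j$ is admissible on $Q$. We claim that $B_j\sim_\eps B$ for some $j$.

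If not, there are positive $\varphi_j\in C^\infty(\R^2)$ such that, for $u_j=H_{B_j}\varphi_j$ and $v_j=H_B\varphi_j$, the estimate
\begin{equation}\label{ratio}
e^{-\eps}v_j\le u_j\le e^\eps v_j
\end{equation}
fails somewhere in $D$. It holds on $\partial D$, and both functions are $B$-solutions in $D\setminus\overline Q$. By the maximum principle, \eqref{ratio} fails somewhere in $\overline Q$.

Fix $z_0\in D$ and normalise $\varphi_j$ so that $u_j(z_0)+v_j(z_0)=1$. By (b), $\nabla u_j$ is bounded in $L^2(Q)$, and along a subsequence $u_j\to u$ and $v_j\to v$ locally uniformly in $D$. The difference $w_j=v_j-u_j$ lies in $W_0^{1,2}(D)$ and satisfies
\begin{equation}\label{diff}
\int_DB\nabla w_j\cdot\nabla\psi=\int_Q(B_j-B)\nabla u_j\cdot\nabla\psi,\qquad\psi\in W_0^{1,2}(D).
\end{equation}
The choice $\psi=w_j$ shows that $w_j$ is bounded in $W_0^{1,2}(D)$, so it converges weakly in this space to $v-u$.

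Now fix $\psi\in C_c^\infty(D)$. In the right-hand side of \eqref{diff}, replace $B$ by $M_j$, and replace $\nabla\psi$ on each $R$ by its average over $R$. Both changes tend to $0$ in $L^2(Q)$, so the error tends to $0$. By Lemma \ref{stripes}, the new integral is at most
$$j^2\cdot j^{-3}\,\|\nabla\psi\|_\infty\|\nabla u_j\|_{L^2(Q)}$$
in absolute value, which also tends to $0$. Thus $v-u$ is a $B$-solution in $W_0^{1,2}(D)$, and so $u=v$. Then $v(z_0)=1/2$, and $\min_{\overline Q}v>0$ by Harnack's inequality. Hence $u_j/v_j\to1$ uniformly on $\overline Q$, a contradiction.
\end{proof}

\begin{thm}\label{scalar}
Let $A$ be a $K$-elliptic coefficient on $D$ and let $\eps>0$. There is a scalar $b\in C^\infty(D)$ with $1/\Lambda\le b\le\Lambda$ and $b\sim_\eps A$. Moreover, for each $n\ge1$ there is a coefficient $A_n$, equal to $A$ outside a compact subset of $D$, such that $b\sim_{2^{-n}\eps}A_n$.
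\end{thm}

\begin{proof}
Let $Q_1,Q_2,\dots$ be the open Whitney squares of $D$. They are disjoint, and their closures lie in $D$ and form a locally finite cover of it. Put $A_0=A$, and obtain $A_n\sim_{2^{-n}\eps}A_{n-1}$ by applying Lemma \ref{square} on $Q_n$. This is allowed, because $A_{n-1}$ is $\Lambda$-elliptic and still equals $A$ on $Q_n$. Let $b=A_n$ on $Q_n$, and $b=1$ on the edges. Then $1/\Lambda\le b\le\Lambda$, and $b-1$ is a locally finite sum of smooth functions.

Take a positive $\varphi\in C^\infty(\R^2)$. Testing the two equations against $H_{A_k}\varphi-H_b\varphi\in W_0^{1,2}(D)$ gives
$$\|\nabla(H_{A_k}\varphi-H_b\varphi)\|_{L^2(D)}\le\Lambda\,\|(b-A_k)\nabla H_b\varphi\|_{L^2(D)},$$
which tends to $0$ by dominated convergence. So $H_{A_k}\varphi\to H_b\varphi$ in $L^2(D)$. For $k>n\ge0$ the ratio $H_{A_k}\varphi/H_{A_n}\varphi$ lies between $\exp(-2^{-n}\eps)$ and $\exp(2^{-n}\eps)$. The same is then true of $H_b\varphi/H_{A_n}\varphi$, almost everywhere and, by continuity, everywhere. Thus $b\sim_{2^{-n}\eps}A_n$ for all $n\ge0$.
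\end{proof}

\section{Correcting the density of the elliptic measure}

\begin{lm}\label{doob}
Let $b$ be a smooth scalar coefficient on $D$, and let $\rho$ be a Borel function on $\partial D$ with $C^{-1}\le\rho\le C$. Put $h=H_b\rho$ and $a=bh^2$. Then $C^{-1}\le h\le C$, the coefficient $a$ is smooth, and
$$d\omega_a^z=\frac{\rho}{h(z)}\,d\omega_b^z\qquad\mbox{for all }z\in D.$$
\end{lm}

\begin{proof}
The bounds on $h$ are clear, and $b$-solutions are smooth because $b$ is. Given $\varphi\in C(\partial D)$, put $w=H_b(\rho\varphi)$. Then
$$\dv\big(a\nabla(w/h)\big)=\dv(h\,b\nabla w-w\,b\nabla h)=0.$$
As $z\to\xi\in\partial D$, we have by (a)
$$\Big|\frac{w(z)}{h(z)}-\varphi(\xi)\Big|\le C^2\int|\varphi-\varphi(\xi)|\,d\omega_b^z\longrightarrow0.$$
Hence $H_a\varphi=w/h$, which is the claim.
\end{proof}

\begin{rem}\label{mobius}
Theorem \ref{scalar} and Lemma \ref{doob} also hold in a domain bounded by a Jordan curve through $\infty$, with $\infty$ counted as a boundary point. Indeed, a M\"obius map sends it to a bounded Jordan domain. A conformal change of variables conjugates the coefficient at each point by a rotation, so it preserves $K$-ellipticity and takes smooth scalars to smooth scalars.
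\end{rem}

\section{Building a matrix-valued coefficient for the snowflake}

The two lemmas of this section are well known; we include the proofs for completeness.

\begin{lm}\label{param}
For all $s,t\in\R$ we have $m(|\gamma(s)-\gamma(t)|)\approx|s-t|$. Moreover, there is $c\in(0,\infty)$ such that $\mu(\gamma(E))=c|E|$ for all Borel sets $E\subset\R$.
\end{lm}

\begin{proof}
Let $T$ be the closed triangle with vertices $0,1,p$, and let $T_k=F_k(T)$. Note that $\re p=1/2$ and $F_2(p)=(1-l)p$. So $T_1$ and $T_2$ are the triangles with vertex $l$ over the segments $[0,lp]$ and $[(1-l)p,p]$, which are disjoint since $l<1/2$. The triangles $T_4$ and $T_3$ are their mirror images in the line $\re z=1/2$. Thus $T_k\subset T$, and hence $S_0\subset T$. Also, consecutive $T_k$ meet only at a common vertex, and the other pairs are disjoint.

For $1/4\le t\le1$ the point $\gamma(t)$ lies in $T_2\cup T_3\cup T_4$, so $|\gamma(t)|\approx1$. Since $\gamma(t/4)=4^{-1/d}\gamma(t)$, and the same argument applies at the other end,
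\begin{equation}\label{ends}
|\gamma(t)|\approx t^{1/d},\qquad|1-\gamma(t)|\approx(1-t)^{1/d},\qquad 0\le t\le1.
\end{equation}
We claim that $|\gamma(s)-\gamma(t)|\approx(t-s)^{1/d}$ for $0\le s<t\le1$. By self-similarity we may assume that no closed quarter of $[0,1]$ contains both $s$ and $t$. If they lie in non-adjacent quarters, both sides are $\approx1$. If they lie in adjacent quarters with common endpoint $r$, the two triangles are separated by a positive angle at $\gamma(r)$, and \eqref{ends} gives
\begin{equation}\label{corner}
|\gamma(s)-\gamma(t)|\approx|\gamma(s)-\gamma(r)|+|\gamma(r)-\gamma(t)|\approx(r-s)^{1/d}+(t-r)^{1/d}\approx(t-s)^{1/d}.
\end{equation}

For both snowflakes $\gamma([-1,0])$ is the mirror image of $S_0$ in the imaginary axis. As $T$ meets its mirror image only at $0$, \eqref{corner} with $r=0$ extends the claim to $[-1,1]$. For $S^1_\alpha$ we conclude by scaling. For $S^2_\alpha$, by periodicity, only the case $s\in[k,k+1]$, $t\in[n,n+1]$ with integers $n-k\ge2$ remains. There both $|\gamma(s)-\gamma(t)|$ and $t-s$ lie between $n-k-1$ and $n-k+1$.

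The claim shows that $c=\Hd^d(S_0)\approx\Hd^1([0,1])$ is positive and finite. The image under $\gamma$ of any $4$-adic interval of length $4^{-k}$, $k\ge0$, is a copy of $S_0$ scaled by $l^k$, so it has measure $cl^{kd}=c4^{-k}$. This proves the second assertion.
\end{proof}

In particular, $S\cup\{\infty\}$ is a Jordan curve. We need three classical facts on quasiconformal homeomorphisms $f$ of the plane, which we allow to reverse orientation.
\begin{itemize}
\item[(c)] An embedding $\gamma:\R\to\Cm$ such that $|\gamma(s)-\gamma(t)|\le C|\gamma(s')-\gamma(t)|$ whenever $|s-t|\le|s'-t|$ extends to a quasiconformal homeomorphism of the plane \cite{T}.
\item[(d)] There is $C$ such that $|f(z)-f(\xi)|\le C|f(z')-f(\xi)|$ whenever $|z-\xi|=|z'-\xi|$ \cite[Chapter 3]{AIM}.
\item[(e)] The matrix $A=|\det Df|\,(Df^TDf)^{-1}$ is a coefficient, and $U\circ f$ is an $A$-solution in an open set $V$ if and only if $U$ is harmonic in $f(V)$ \cite[Chapter 14]{HKM}.
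\end{itemize}

\begin{lm}\label{matrix}
There is a quasiconformal homeomorphism $f$ of the plane which fixes $0$ and maps $\Omega$ onto the upper half-plane $\Hp$, such that for the coefficient $A$ in {\rm(e)} we have $d\omega_A^z=P(z,\cdot)\,d\mu$, where
$$P(z,\xi)=\frac{\im f(z)}{\pi|f(z)-f(\xi)|^2}\approx\frac{m(\delta(z))}{m(|z-\xi|)^2}.$$
\end{lm}

\begin{proof}
The function $m^{-1}$ is increasing and doubling, so Lemma \ref{param} shows that (c) applies to $\gamma$. Invert the extension, multiply by $c$, and conjugate if necessary. We get $f$ with $f(\Omega)=\Hp$ and $f(\gamma(t))=ct$. It sends $\mu$ to the Lebesgue measure on $\R$. By (e), the formula for $\omega_A^z$ is then the Poisson formula in $\Hp$.

Given $z\in\Omega$ and $\xi\in S$, choose $z'\in S$ with $|z'-\xi|=|z-\xi|$; this is possible as $S$ is connected and unbounded. By (d) and Lemma \ref{param},
$$|f(z)-f(\xi)|\approx|f(z')-f(\xi)|\approx m(|z-\xi|).$$
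Taking the infimum over $\xi$ gives $\im f(z)\approx m(\delta(z))$.
\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$, $A$ and $P$ from Lemma \ref{matrix}. Apply Theorem \ref{scalar} in $\Omega$ (see Remark \ref{mobius}) with $\eps=1$, and let $b$ and $A_n$ be the resulting coefficients.

We first send the pole to infinity for $b$. Put $\zeta=-1/f(z)$ and $g(z)=P(z,0)=\frac1\pi\im\zeta$. Let $E\subset S$ be a bounded Borel set. By Lemma \ref{matrix},
\begin{equation}\label{limA}
\frac{\omega_A^z(E)}{g(z)}=\int_E\frac{|f(z)|^2}{|f(z)-f(\xi)|^2}\,d\mu(\xi)\longrightarrow\mu(E)\qquad\mbox{as }z\to\infty.
\end{equation}
Since $A_n=A$ outside a compact set, $\omega_{A_n}^z(E)$ is a harmonic function of $\zeta$ in a half-disc of $\Hp$ centred at $0$. It is $O(\im\zeta)$ near $0$, by \eqref{limA} and $A_n\sim_2A$. By the Schwarz reflection principle it extends to a harmonic function near $0$ which vanishes on $\R$. So $\omega^z_{A_n}(E)/g(z)$ has a finite limit as $z\to\infty$. Now $b\sim_{2^{-n}}A_n$, whence
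$$\limsup_{z\to\infty}\frac{\omega_b^z(E)}{g(z)}\le\exp(2^{1-n})\liminf_{z\to\infty}\frac{\omega_b^z(E)}{g(z)}\qquad\mbox{for all }n.$$
Thus $\nu(E)=\lim_{z\to\infty}\omega_b^z(E)/g(z)$ exists. The set function $\nu$ is finitely additive, and $e^{-1}\mu\le\nu\le e\mu$ by \eqref{limA} and $b\sim_1A$. So it defines a measure, and $d\mu=\rho\,d\nu$ for a Borel function $\rho$ with $e^{-1}\le\rho\le e$. Set $\rho(\infty)=1$.

Let $h=H_b\rho$ and $a=bh^2$. By Lemma \ref{doob}, $a$ is smooth, $a\approx1$, and $a\sim_2b$. Hence $a\sim_3A$, and \eqref{kernel} follows from Lemma \ref{matrix}. Finally, $\rho$ is a uniform limit of simple functions, so for every bounded Borel $E\subset S$
$$\frac{h(z)}{g(z)}\,\omega_a^z(E)=\frac1{g(z)}\int_E\rho\,d\omega_b^z\longrightarrow\int_E\rho\,d\nu=\mu(E)\qquad\mbox{as }z\to\infty.$$
Dividing by the same relation for $E=S_0$, we get $\omega_L^\infty=\mu$.
\end{proof}

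\section{Variants and open questions}

Self-similarity was used only in Lemma \ref{param}. For any embedding $\gamma$ as in (c), the same proof gives, on either side of $\gamma(\R)$, an operator \eqref{op} whose elliptic measure with pole at infinity is a multiple of the image of the Lebesgue measure under $\gamma$.

For a finite pole the argument is shorter. Let $A$ be any coefficient on a bounded Jordan domain $D$, and let $z_0\in D$. Take $b$ from Theorem \ref{scalar} and $\rho=d\omega_A^{z_0}/d\omega_b^{z_0}$ in Lemma \ref{doob}. Then $h(z_0)=1$ and $\omega_a^{z_0}=\omega_A^{z_0}$. So, for a fixed pole, smooth scalar coefficients produce exactly the same elliptic measures as measurable symmetric matrices.

Unlike the coefficient in \cite{P}, ours is not self-similar, and the compactness argument gives no bound on the width of the stripes. It would be interesting to know whether, for every $\gamma$ as in (c), one can also arrange that $|\nabla a(z)|\le C/\dist(z,\gamma(\R))$.

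\end{document}
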